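\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}

\begin{document}

\title[The boundary formula for real flag manifolds]{A Short Proof of the Boundary Formula for Real Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_\Theta=G/P_\Theta$ be a real flag manifold with the CW structure formed by its Bruhat cells. The coefficients of the cellular boundary operator are $0$ or $\pm2$. They were determined up to sign by Kocherlakota, and with signs by Rabelo and San Martin. We give a short proof of the signed formula, for all real forms and all $\Theta$ at once. A Bruhat cell of codimension one in a Schubert cell has two sides, and their orientations are read off from one minor $J(s)$ of the matrix $e^{-s\ad X}$, where $X$ is a root vector. The coefficient is $\sgn J(1)-\sgn J(-1)$, and a count of weights shows that $J$ is a monomial.
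\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a noncompact real semi-simple Lie group and $\F_\Theta=G/P_\Theta$ one of its flag manifolds, with origin $b$. The Bruhat cells $\B_w=N\cdot wb$ are the open cells of a CW complex
\[
\F_\Theta=\coprod_{w\in\W^\Theta}\B_w ,
\]
indexed by the minimal coset representatives in the Weyl group. Their closures $\Sc_w$ are the Schubert cells. The integral homology of $\F_\Theta$ is determined by the coefficients of the boundary operator $\partial\Sc_w=\sum_v c(w,v)\Sc_v$.

A coefficient $c(w,v)$ can be nonzero only if $\B_v$ has codimension one in $\Sc_w$. In that case $w=r_\beta v$ for a positive root $\beta$ of multiplicity one. Let $\phi(w)$ be the sum, with multiplicities, of the positive roots made negative by $w^{-1}$, and define $\kappa$ by $\phi(w)-\phi(v)=\kappa\beta$. The main theorem of Rabelo--San Martin \cite[Theorems 2.8 and 3.4]{RSM} states that
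\begin{equation}\label{eqRSM}
c(w,v)=\deg\left(\Phi_v^{-1}\circ\Psi_v\right)(-1)^I\left(1+(-1)^\kappa\right).
\end{equation}
Here the cells are oriented by means of fixed reduced expressions, $I$ records the position of the letter deleted from $w$, and the degree compares the orientations given by two reduced expressions of $v$ (see Subsection \ref{secwords}). The purpose of this paper is to give a simpler proof of this theorem.

Our method is to compute one Jacobian. Take $0\neq X\in\g_\beta$ and let $N_v\subset N$ be the subgroup that parametrizes $\B_v$. In an affine chart around $\B_v$, the cell $\B_w$ consists of the points $ue^{sX}wb$ with $u\in N_v$ and $s\neq0$. It reaches $\B_v$ from two sides, as $s\to+\infty$ and as $s\to-\infty$. The Jacobian of these coordinates is a minor $J(s)$ of $e^{-s\ad X}$, and the roots labelling its rows and columns force $J(s)=J(1)s^{\kappa-1}$. Hence, for any orientations of the cells,
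\begin{equation}\label{eqmain}
c(w,v)=\sgn J(1)-\sgn J(-1)=\sgn J(1)\left(1+(-1)^\kappa\right).
\end{equation}
Formula (\ref{eqRSM}) is the special case in which the orientations come from reduced expressions.

Up to sign the result is due to Kocherlakota \cite{Koc}, who compared the two gradient lines joining adjacent critical points of a Morse function. Casian--Stanton \cite{CS} approached it through representation theory. The proof in \cite{RSM} writes $\Sc_w$ as a product of compact groups, parametrizes these using the list of rank one algebras, and finds the faces of the resulting cube that lie over $\B_v$. It then computes the action of an element $m_\alpha\in M$ on the remaining factors, converts a sum of Cartan integers into $\kappa$, and descends from the maximal flag manifold to the partial ones. The proof of (\ref{eqmain}) needs none of these steps. To pass to (\ref{eqRSM}) we only have to construct the maps that occur in its statement, which we do without classification, and look at one face. Moreover, (\ref{eqmain}) leaves no degree to be evaluated. For split forms the degree in (\ref{eqRSM}) was computed later, through braid moves and root frames, by Lambert--Rabelo \cite{LR1,LR2} and Liu--Liu \cite{LL2}.

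The arguments closest to ours are those of Matszangosz \cite[\S3]{Mat}, for $\mathrm{Sl}(n,\R)$, and of Liu--Liu \cite[\S4]{LL1}, for split groups in $\mathbb{A}^1$-homology. Both deduce that $\B_w\cup\B_v$ is smooth from the normality of Schubert varieties, and then study its normal bundle along a root curve. The first splits this bundle into line bundles. The second gets the parity from the torus weights of its determinant, and the signs by comparison with the real boundary matrix. Our count of weights is an elementary counterpart of that calculation, and of Ramanathan's formula for the canonical divisor of a Schubert variety \cite{Ram}. What we add is that, once it is carried out on an explicit minor, it yields the sign together with the parity and applies to every real form, with no appeal to normality or to normal bundles.

The paper has three sections. Section \ref{seccells} contains the two lemmas on which the proof rests. In Section \ref{sechom} we deduce (\ref{eqmain}) and then (\ref{eqRSM}). Section \ref{secpartial} compares different flag manifolds of the same group. No result of \cite{RSM} is used.

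\subsection*{Notation}

Flag manifolds depend only on the Lie algebra $\g$, so we take $G$ to be the adjoint group. Fix an Iwasawa decomposition $G=KAN$, and let $\mathfrak{a}$ and $\n$ be the Lie algebras of $A$ and $N$. Write $\Pi\supset\Pi^+\supset\Sigma$ for the sets of roots, positive roots and simple roots of $(\g,\mathfrak{a})$, and put $\Pi^-=-\Pi^+$. Let $M$ be the centralizer of $\mathfrak{a}$ in $K$, and $P=MAN$. An element of the Weyl group $\W$ and a representative of it in $K$ are denoted by the same letter. For an indivisible root $\gamma$ put $\n(\gamma)=\g_\gamma+\g_{2\gamma}$ and $N(\gamma)=\exp\n(\gamma)$. For $w\in\W$ put
\[
\Pi_w=\Pi^+\cap w\Pi^-,\qquad \n_w=\sum_{\gamma\in\Pi_w}\g_\gamma,\qquad \phi(w)=\sum_{\gamma\in\Pi_w}(\dim\g_\gamma)\,\gamma ,
\]
and $N_w=\exp\n_w$.

A subset $\Theta\subset\Sigma$ defines a parabolic subgroup $P_\Theta\supset P$ and a subgroup $\W_\Theta\subset\W$. Let $\W^\Theta$ be the set of shortest elements of the cosets $w\W_\Theta$. The origin of $\F_\Theta$ is $b$, and that of the maximal flag manifold $\F=G/P$ is $b_0$. Choose $H\in\mathfrak{a}$ on which the roots in $\Theta$ vanish and the other simple roots are positive. Then $\W_\Theta$ is the stabilizer of $H$, and $N(\gamma)$ fixes $wb$ when $\gamma(wH)\geq0$. For $w\in\W^\Theta$ we have $\Pi_w=\{\gamma\in\Pi^+:\gamma(wH)<0\}$, and we put
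\[
\z_w=\sum_{\gamma\in\Pi^+,\ \gamma(wH)>0}\g_{-\gamma}.
\]

The next two propositions are standard parts of the Bruhat decomposition (see \cite[\S\S14, 21]{Bor} and \cite[Chapter VII]{Kna}, and \cite{BT,DKV} for the closures).

\begin{prop}\label{propbruhat}\leavevmode
\begin{enumerate}
\item[(a)] $\F_\Theta$ is the disjoint union of the orbits $\B_w=N\cdot wb=P\cdot wb$, $w\in\W^\Theta$. The closure $\Sc_w$ of $\B_w$ is the union of the $\B_v$, $v\in\W^\Theta$, such that $v$ has a reduced expression which is a subword of a given reduced expression of $w$.
\item[(b)] For $w\in\W^\Theta$ the map
\[
\chi_w:\z_w\times N_w\to\F_\Theta,\qquad \chi_w(Z,u)=ue^Zwb,
\]
is a diffeomorphism onto an open set $O_w$ (a translate of the open cell), and $\chi_w(\{0\}\times N_w)=\B_w$.
\item[(c)] Let $w=r_\alpha q$ with $\alpha\in\Sigma$ and $\ell(w)=\ell(q)+1$. Then $\n_w=\n(\alpha)\oplus\Ad(r_\alpha)\n_q$, and multiplication $N(\alpha)\times r_\alpha N_qr_\alpha^{-1}\to N_w$ is a diffeomorphism. If $w\in\W^\Theta$, then $q\in\W^\Theta$.
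\end{enumerate}
\end{prop}

\begin{prop}\label{proprankone}
Let $\gamma$ be an indivisible root.
\begin{enumerate}
\item[(a)] If $0\neq Z\in\n(-\gamma)$, then $e^Z\in N(\gamma)\,r_\gamma MAN(\gamma)$.
\item[(b)] If $\dim\n(\gamma)=1$, and $X\in\g_\gamma$ and $Y\in\g_{-\gamma}$ satisfy $\gamma([X,Y])=2$, then $e^{tY}\in e^{X/t}\,r_\gamma MAN(\gamma)$ for all $t\neq0$.
\end{enumerate}
\end{prop}

Here (a) is the Bruhat decomposition in rank one, and (b) is the following identity in $\mathrm{Sl}(2,\R)$:
\[
\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&1/t\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}
\begin{pmatrix}1&1/t\\0&1\end{pmatrix}.
\]

We call a pair $(w,v)$ of elements of $\W^\Theta$ \emph{adjacent} if $\B_v\subset\Sc_w$ and $\dim\B_v=\dim\B_w-1$. Let $w=r_1\cdots r_n$ be reduced, with $r_j=r_{\alpha_j}$ and $d_j=\dim\n(\alpha_j)$. By Proposition \ref{propbruhat}, $\dim\B_w=d_1+\cdots+d_n$, and adjacency means that $v$ has a reduced expression
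\begin{equation}\label{eqdelete}
v=r_1\cdots\widehat{r_i}\cdots r_n\qquad\text{with } d_i=1.
\end{equation}
In this case $w=r_\beta v$, where $\beta=r_1\cdots r_{i-1}\alpha_i\in\Pi_w$ is indivisible and $\dim\n(\beta)=1$. Note that $\beta(vH)=-\beta(wH)>0$.

\section{Schubert cells in codimension one}\label{seccells}

In this section $\Theta$ is arbitrary and $(w,v)$ is an adjacent pair, with $w=r_\beta v$ as above. We fix $X\in\g_\beta$ and $Y\in\g_{-\beta}$ such that $\beta([X,Y])=2$.

\subsection{The two sides of a Bruhat cell}

The first lemma says that, in the chart $O_v$, the Schubert cell $\Sc_w$ is a Euclidean space and $\B_v$ is a hyperplane in it. The two half-lines $e^{tY}vb$, $\pm t>0$, are Kocherlakota's gradient lines. The proof combines two devices familiar from complex Schubert varieties, namely the product chart \cite[Appendix]{KL} and the description of one-dimensional torus orbits \cite{Car}.

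\begin{lema}\label{lemsides}
The map $(t,u)\mapsto\chi_v(tY,u)$ identifies $\R\times N_v$ with $\Sc_w\cap O_v$. The hyperplane $t=0$ corresponds to $\B_v$ and its complement to $\B_w\cap O_v$. Moreover,
\begin{equation}\label{eqflip}
\chi_v(tY,u)=ue^{X/t}wb\qquad\text{for } t\neq0.
\end{equation}
\end{lema}

\begin{proof}
Since $\beta(vH)>0$, we have $Y\in\z_v$, and $MAN(\beta)$ fixes $vb$. So (\ref{eqflip}) follows from Proposition \ref{proprankone}(b).

As $\B_w$ is invariant under $AN$, we have $\chi_v^{-1}(\B_w)=L\times N_v$ for an $\Ad(A)$-invariant set $L\subset\z_v\setminus\{0\}$. Let $Z\in L$. The orbit $\Ad(A)Z$ has dimension at most one, because $\dim\B_w=\dim N_v+1$. Its dimension is also the rank of the set of roots occurring in $Z$. These roots are therefore proportional, that is, $Z\in\n(-\gamma)$ for an indivisible $\gamma\in\Pi^+$ with $\gamma(vH)>0$. By Proposition \ref{proprankone}(a), the point $e^Zvb$ of $\B_w$ lies in $N\cdot r_\gamma vb$. Hence $r_\gamma vH=wH=r_\beta vH\neq vH$, which forces $\gamma=\beta$.

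Together with (\ref{eqflip}) this gives $L=\R Y\setminus\{0\}$. The lemma follows by taking the closure of $\B_w\cap O_v$ in the open set $O_v$.
\end{proof}

\subsection{The Jacobian}

For each $x\in\W^\Theta$ choose any ordered basis of $\n_x$ consisting of root vectors. It orients $N_x$, and hence $\B_x$. Every orientation of a cell of positive dimension arises in this way, and the $0$-cell has its usual orientation. The group $N$, being connected, preserves these orientations.

Let $\pr_w:\n\to\n_w$ be the projection along the other root spaces, and put
\[
J(s)=\det\left(\pr_w\circ\, e^{-s\ad X}:\ \R X\oplus\n_v\longrightarrow\n_w\right),
\]
computed in the chosen bases with $X$ placed first. By Lemma \ref{lemsides}, the map
\[
F(s,u)=ue^{sX}wb=\chi_v(Y/s,u)
\]
is a diffeomorphism from $(\R\setminus\{0\})\times N_v$ onto $\B_w\cap O_v$.

\begin{lema}\label{lemjacobian}
For $s\neq0$ we have $J(s)\neq0$, and $F$ preserves orientation at $(s,u)$ if and only if $J(s)>0$. Furthermore, $\phi(w)-\phi(v)=\kappa\beta$ for an integer $\kappa\geq1$, and
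\[
J(s)=J(1)\,s^{\kappa-1}.
\]
\end{lema}

\begin{proof}
As $N_v$ is connected, we may take $u=1$. For $a\in\R$ and $E\in\n_v$,
\[
e^{-sX}F\left(s+\tau a,e^{\tau E}\right)=\exp\left(\tau e^{-s\ad X}E\right)e^{\tau aX}wb .
\]
The positive root spaces outside $\n_w$ lie in the isotropy algebra of $wb$. So the derivative at $\tau=0$, as an element of $T_{wb}\B_w=\n_w$, is $\pr_w e^{-s\ad X}(aX+E)$. Thus $J(s)$ is the Jacobian of $e^{-sX}\circ F$ at $(s,1)$. Since the translation $e^{-sX}$ preserves the orientation of $\B_w$, the first assertion follows.

Consider the matrix entry in a row with root $\gamma$ and a column with root $\delta$. It vanishes unless $\gamma-\delta=k\beta$ for an integer $k\geq0$, and then it is a constant times $s^k$. The roots of the rows add up to $\phi(w)$, and those of the columns to $\beta+\phi(v)$. Hence every nonzero term in the expansion of the determinant has the same degree $m$, given by $m\beta=\phi(w)-\phi(v)-\beta$. There is such a term because $J(1)\neq0$. Take $\kappa=m+1$.
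\end{proof}

\section{Homology of flag manifolds}\label{sechom}

It is classical that the Bruhat cells form a CW complex \cite{DKV}. Proposition \ref{propchar} below contains a proof, which depends only on the facts recalled in the Introduction. We work over $\Z$, since other coefficients are obtained by tensoring.

\subsection{The boundary map}

The cellular chain group is free on the oriented cells $\Sc_w$, $w\in\W^\Theta$, and we write $\partial\Sc_w=\sum_vc(w,v)\Sc_v$ (see \cite[\S2.2]{Hat}). Boundaries are oriented by placing the outward normal first.

\begin{teo}\label{teomain}
If $(w,v)$ is not adjacent, then $c(w,v)=0$. If it is adjacent, with $w=r_\beta v$ and $\phi(w)-\phi(v)=\kappa\beta$, then
\[
c(w,v)=\sgn J(1)\left(1+(-1)^\kappa\right).
\]
\end{teo}

\begin{proof}
The first assertion holds because $\Sc_w$ is a subcomplex. For an adjacent pair, use the coordinates $(t,u)$ of Lemma \ref{lemsides}. Give the half-spaces $D_\pm=\{\pm t\geq0\}$ the orientation of $\B_w$, and define signs $\epsilon_\pm$ by requiring that the oriented boundary of $D_\pm$ be $\epsilon_\pm\B_v$.

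Collapse $\Sc_w\setminus O_v$ to a point. The quotient of $\Sc_w$ is the one-point compactification of $\R\times N_v$. It is a sphere with four cells: the point at infinity, the equator $\B_v$ and the two hemispheres $D_\pm$. The quotient map is cellular and is the identity on $\Sc_w\cap O_v$. It therefore sends the chain $\Sc_w$ to $D_++D_-$ and the chain $\Sc_v$ to the equator, while all other cells go to the point at infinity. Since it commutes with $\partial$, we get $c(w,v)=\epsilon_++\epsilon_-$.

With $s=1/t$, the vector $\partial/\partial s$ is a positive multiple of $-\partial/\partial t$, which points out of $D_+$ and into $D_-$. By Lemma \ref{lemjacobian},
\begin{equation}\label{eqsides}
\epsilon_+=\sgn J(1),\qquad \epsilon_-=-\sgn J(-1)=(-1)^\kappa\epsilon_+ ,
\end{equation}
and the formula follows.
\end{proof}

\begin{coro}
Every coefficient $c(w,v)$ is $0$ or $\pm2$. The Schubert cells $\Sc_w$, $w\in\W^\Theta$, form a basis of $H_*(\F_\Theta,\Z_2)$.
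\end{coro}

\subsection{Illustration}

Take the maximal flag manifold of $\mathrm{Sl}(3,\R)$, with simple reflections $r_1$ and $r_2$. Orient each $\n_w$ by listing the elementary matrices it contains in the order $E_{12},E_{13},E_{23}$. Six of the eight adjacent pairs satisfy $\Pi_w=\Pi_v\cup\{\beta\}$, so that $\kappa=1$ and $c(w,v)=0$. The other two are as follows.
\begin{enumerate}
\item For $(r_1r_2,r_2)$ we take $X=E_{12}$. Here $e^{-s\ad X}E_{23}=E_{23}-sE_{13}$ and $\n_w$ has basis $E_{12},E_{13}$. Thus $J(s)=-s$ and the coefficient is $-2$.
\item For $(r_2r_1,r_1)$ we take $X=E_{23}$. Here $e^{-s\ad X}E_{12}=E_{12}+sE_{13}$ and $\n_w$ has basis $E_{13},E_{23}$. Again $J(s)=-s$ and the coefficient is $-2$.
\end{enumerate}
The integral homology groups in degrees $0,1,2,3$ are therefore $\Z$, $\Z_2\oplus\Z_2$, $0$ and $\Z$.

\subsection{Signs in terms of reduced expressions}\label{secwords}

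Theorem \ref{teomain} determines $\partial$ completely. We now express its sign through the parametrizations of \cite{RSM}.

For a simple root $\alpha$, let $K_\alpha=K\cap P_{\{\alpha\}}$ and let $B_\alpha$ be an oriented closed ball of dimension $\dim\n(\alpha)$. Choose any continuous map $\psi_\alpha:B_\alpha\to K_\alpha$ such that $t\mapsto\psi_\alpha(t)b_0$ sends the boundary to $b_0$ and the interior $B_\alpha^\circ$ homeomorphically onto $N(\alpha)r_\alpha b_0$. Such maps exist by a standard lifting argument (cf.\ Mitchell \cite{Mit}). Indeed,
\[
K_\alpha/M=P_{\{\alpha\}}/P=\{b_0\}\cup N(\alpha)r_\alpha b_0
\]
is the one-point compactification of a cell, and the collapsing map $B_\alpha\to K_\alpha/M$ lifts through the bundle $K_\alpha\to K_\alpha/M$ because $B_\alpha$ is contractible. When $\dim\n(\alpha)=1$ we take $B_\alpha=[0,\pi]$ and let $\psi_\alpha(t)$ be the image of the rotation through the angle $t$ in the corresponding $\mathrm{Sl}(2,\R)$. All we need of this choice is that $\psi_\alpha(0)=1$.

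For a reduced expression $w=r_1\cdots r_n\in\W^\Theta$ define
\[
\Phi_w:B_w=B_{\alpha_1}\times\cdots\times B_{\alpha_n}\to\F_\Theta,\qquad
\Phi_w(t_1,\ldots,t_n)=\psi_{\alpha_1}(t_1)\cdots\psi_{\alpha_n}(t_n)\,b.
\]

\begin{prop}\label{propchar}
The map $\Phi_w$ sends $B_w^\circ$ homeomorphically onto $\B_w$, and $\partial B_w$ into $\Sc_w\setminus\B_w$, which is a union of cells of lower dimension. That is, $\Phi_w$ is a characteristic map.
\end{prop}

\begin{proof}
The case $n=0$ is trivial. Otherwise put $\alpha=\alpha_1$ and $q=r_2\cdots r_n$. For $t\in B_\alpha^\circ$ write $\psi_\alpha(t)=x(t)r_\alpha p(t)$, where $x:B_\alpha^\circ\to N(\alpha)$ is a homeomorphism and $p:B_\alpha^\circ\to P$ is continuous. The map $(t,y)\mapsto\psi_\alpha(t)y$ is the composite
\[
B_\alpha^\circ\times\B_q\longrightarrow N(\alpha)\times\B_q\longrightarrow\B_w
\]
of $(t,y)\mapsto(x(t),p(t)y)$ and $(x,y)\mapsto xr_\alpha y$. Both are homeomorphisms by Proposition \ref{propbruhat}, so the first assertion follows by induction on $n$.

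By continuity $\Phi_w(B_w)\subset\Sc_w$. A sequence in $B_w^\circ$ that tends to a boundary point has no limit in $B_w^\circ$, so its image has no limit in $\B_w$. This gives the second assertion.
\end{proof}

Now fix a reduced expression for each $w\in\W^\Theta$, and orient $\B_w$ by $\Phi_w$. For an adjacent pair $(w,v)$, the expression (\ref{eqdelete}) defines a second characteristic map $\Psi_v$ for $\B_v$. The degree of $\Phi_v^{-1}\circ\Psi_v$ is $1$ if the two maps orient $\B_v$ in the same way, and $-1$ otherwise.

\begin{teo}[Rabelo--San Martin]\label{teoRSM}
Let $(w,v)$ be adjacent as in \textup{(\ref{eqdelete})}, and put $I=d_1+\cdots+d_i$. With the orientations just chosen,
\[
c(w,v)=\deg\left(\Phi_v^{-1}\circ\Psi_v\right)(-1)^I\left(1+(-1)^\kappa\right).
\]
\end{teo}

\begin{proof}
By (\ref{eqsides}), $c(w,v)=\epsilon\,(1+(-1)^\kappa)$, where $\epsilon$ is either one of $\epsilon_+$ and $\epsilon_-$. So it is enough to find one of these signs.

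On the face $t_i=0$ of $B_w$ the map $\Phi_w$ equals $\Psi_v$. Take a half-ball $Q$, open in $B_w$ and centered at an interior point of this face, so small that $\Phi_w(Q)\subset O_v$. By Proposition \ref{propchar}, $\Phi_w$ is injective on $Q$, and it maps the flat part of $Q$ into $\B_v$ and the rest into $\B_w$. The rest is connected, so $\Phi_w(Q)$ lies in one of the half-spaces $D_\pm$. By invariance of domain, $\Phi_w$ is an open embedding of $Q$ in this half-space. It preserves orientation, and hence also the boundary orientation.

As $t_i$ is the $I$-th coordinate and the outward normal is $-\partial/\partial t_i$, the boundary orientation of the face is $(-1)^I$ times its product orientation. The sign of this half-space is therefore $(-1)^I\deg(\Phi_v^{-1}\circ\Psi_v)$.
\end{proof}

\noindent
\textbf{Remark:} The formula also appears in \cite[Theorem 2.6]{RSM} with the last factor written as $1-(-1)^\sigma$, where $\sigma=2\langle\alpha_i,\phi(q)\rangle/\langle\alpha_i,\alpha_i\rangle$ and $q=r_{i+1}\cdots r_n$. The two versions agree, since Proposition \ref{propbruhat}(c) gives
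\[
\phi(w)-\phi(v)=r_1\cdots r_{i-1}\left(\alpha_i+r_i\phi(q)-\phi(q)\right)=(1-\sigma)\beta .
\]

\section{Partial flag manifolds}\label{secpartial}

The results above hold for every $\Theta$, so it only remains to compare $\F_\Theta$ with $\F$. For $w\in\W^\Theta$, the projection $\pi_\Theta:\F\to\F_\Theta$ sends $uwb_0$ to $uwb$ for $u\in N_w$. We orient these two cells by the same basis of $\n_w$. The orientations of Subsection \ref{secwords} obey this convention when the same reduced expressions are used, because the map $\Phi_w$ of $\F_\Theta$ is that of $\F$ followed by $\pi_\Theta$.

\begin{teo}
For $w,v\in\W^\Theta$ the coefficient $c(w,v)$ is the same in $\F_\Theta$ and in $\F$. Hence the boundary matrix of $\F_\Theta$ is obtained from that of $\F$ by keeping the rows and columns indexed by $\W^\Theta$.
\end{teo}

\begin{proof}
Neither the condition (\ref{eqdelete}) nor the polynomial $J$ involves $\Theta$. Apply Theorem \ref{teomain}.
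\end{proof}

\noindent
\textbf{Example:} In the projective space $\mathbb{RP}^n$, orient the $k$-cell by the basis $E_{1,k+1},\ldots,E_{k,k+1}$. For the cells of dimensions $k$ and $k-1$ take $X=E_{k,k+1}$. Then $e^{-s\ad X}E_{j,k}=E_{j,k}+sE_{j,k+1}$ for $j<k$, so $J(s)=(-s)^{k-1}$. The coefficient is $0$ for odd $k$ and $-2$ for even $k$.

\vspace{12pt}
\noindent
\textbf{Example:} Let $\g=\mathfrak{so}(2,m)$ with $m\geq4$, which is not split. The positive roots are $e_1\pm e_2$, of multiplicity $1$, and $e_1,e_2$, of multiplicity $m-2$. For $H=e_1$ the flag manifold is the quadric of isotropic lines. Its cells have dimensions $0$, $1$, $m-1$ and $m$. The last two correspond to $vH=-e_2$ and $wH=-e_1$, and
\[
\phi(w)-\phi(v)=me_1-\left(e_1+(m-1)e_2\right)=(m-1)(e_1-e_2).
\]
Thus $\kappa=m-1$, and the quadric is orientable exactly when $m$ is even. This agrees with its description as $(S^1\times S^{m-1})/\{\pm1\}$.

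\end{document}
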